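\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Exact four-body limit cycle of unitary bosons from a single adiabatic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study four identical bosons with zero-range interactions at infinite scattering length, keeping all Efimov trimers and making no truncation. In the $0^+$ sector the problem reduces exactly to an equation in one variable. Its only input is a phase $\delta(\sigma)$ that can be read off from one adiabatic hyperspherical potential. This curve therefore determines all non-adiabatic effects on the atom-trimer Green function, including the tetramer energies and widths. We prove that each trimer carries at most finitely many tetramer resonances near the real axis, and that a hyperradial four-body force of vanishing range has no effect, whatever its strength. At the four-atom threshold we solve the problem in closed form. The atom-trimer $S$ matrix, which couples infinitely many channels, is $e^{2i\Delta}$, where the entries of $\Delta$ are Fourier components of $\delta$. The diagonal of $\Delta$ is exactly the WKB phase of the adiabatic potential.
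\end{abstract}

\maketitle

\section{Introduction}

Near a Feshbach resonance, the low-energy behavior of a few atoms hardly depends on the details of their interaction. At infinite scattering length three bosons form a geometric series of trimers, with energy ratio $e^{2\pi/s_0}$ and $s_0\approx1.00624$ \cite{Efimov,BH}. A three-body parameter fixes the position of the series, and the associated coupling runs on a renormalization group (RG) limit cycle \cite{Bedaque}.

For four bosons, Platter, Hammer and Mei{\ss}ner \cite{Platter} and von Stecher, D'Incao and Greene \cite{Stecher} found two tetramers per trimer and no need for a further parameter. Both states have been observed \cite{Ferlaino}. Deltuva \cite{Deltuva} solved the scattering equations with several open trimer channels. He obtained $B_4/B_3=4.6108$ and $1.00228$, with half-widths $0.01484\,B_3$ and $2.38\times10^{-4}B_3$. Effective field theory gives similar values \cite{Lin,Wu}. The role of a four-body scale has remained under discussion \cite{Hadizadeh,Frederico}, and such a scale enters together with range corrections \cite{Bazak}. These results rest on numerical solutions of equations in several variables or with many coupled channels.

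Schmidt and Moroz \cite{SM} opened an RG route to the problem. In a pointlike truncation of the functional RG they found a four-body limit cycle driven entirely by the three-body one. They asked whether the tetramer widths are universal as well. Jaramillo \'Avila and Birse \cite{AB} report that the tetramer poles of that truncation were later found to be numerical artefacts. With a dynamical trimer field they obtained infinitely many poles below each running atom-trimer threshold, and they doubted that all of these are physical. Horinouchi and Ueda \cite{HU} obtained two poles per cycle in a separable approximation. Thus even the number of poles depends on the truncation. To our knowledge no exact analytical description of the four-body limit cycle exists.

Here we give one. Let $-(\sigma^2+\frac14)/R^2$ be an adiabatic atom-trimer potential at hyperradius $R$, and write this curve as $R=R(\sigma)$. Let $R_0(\sigma)$ be the same curve when the fourth atom does not interact. We show that the function
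\beq\label{delta}
\delta(\sigma)=s_0\ln\frac{R_0(\sigma)}{R(\sigma)}
\eeq
determines the exact atom-trimer Green function, Eq.~\eqref{G}, and hence the complex tetramer energies, Eq.~\eqref{poles}. It also gives the threshold $S$ matrix in closed form, Eq.~\eqref{Smatrix}. We do not compute $\delta$, and we do not prove that the number of tetramers is two.

Our method is closest to that of Macek, Ovchinnikov and Gasaneo \cite{MOG}. They used a Kontorovich--Lebedev transform to turn the three-boson problem at finite scattering length into a three-term recurrence; see also Ref.~\cite{MGE}. That a dependence of rank one on the slow variable makes a multichannel problem solvable is the idea of the Demkov--Osherov model \cite{DO}. Scale invariance was used to reduce a fermionic four-body problem in Ref.~\cite{CMP}, and the reference curve $R_0$ was obtained by Wang and Esry \cite{WE}. The new observation is that the three-body parameter enters the four-boson hyperangular problem through a single boundary value, which leads to a recurrence with only two terms.

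Section~\ref{model} defines the model. Sections~\ref{two} and \ref{three} collect the two- and three-body input. The four-body results are derived in Sec.~\ref{four} and discussed in Sec.~\ref{concl}. Two appendices contain the technical proofs.

\section{Method and model}\label{model}

We set $\hbar=2M=1$, remove the center of mass, and use the orthonormal Jacobi vectors
\begin{gather}
\mathbf r=\frac{\mathbf x_2-\mathbf x_1}{\sqrt2},\qquad
\mathbf x=\sqrt{\frac23}\Big(\mathbf x_3-\frac{\mathbf x_1+\mathbf x_2}2\Big),\notag\\
\mathbf y=\frac{\sqrt3}2\Big(\mathbf x_4-\frac{\mathbf x_1+\mathbf x_2+\mathbf x_3}3\Big).
\end{gather}
The three- and four-body hyperradii are given by $\rho^2=r^2+x^2$ and $R^2=\rho^2+y^2$. We write
\beq
\rho=R\sin\alpha,\qquad y=R\cos\alpha,\qquad t=\ln R ,
\eeq
so that $t$ plays the role of the RG time.

In the zero-range model \cite{WC} the wave function obeys $-\nabla^2\psi=E\psi$ on $\mathbb R^9$ wherever no two atoms coincide. The interactions are boundary conditions at pair and triple collisions, stated below. We take $\psi$ to be invariant under permutations, rotations and parity. This $0^+$ sector contains the known tetramers.

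One geometric fact is used throughout. Let $\mathbf y_l$ and $\alpha_l$ be the coordinates obtained by singling out atom $l$ instead of atom 4. The $\mathbf y_l$ are linear combinations of the positions whose unit coefficient vectors have mutual scalar product $-1/3$. Hence $y_l^2+y_{l'}^2\le\frac43R^2$ for $l\ne l'$. The four caps $\alpha_l<\alpha_c$ on the unit sphere $S^8$ are therefore disjoint whenever $\cos^2\alpha_c>2/3$. Inside its own cap atom $l$ touches no other atom, because $\mathbf x_l=\mathbf x_{l'}$ implies $\alpha_l=\alpha_{l'}$. We fix $\alpha_c=\pi/6$.

\section{Two-body sector}\label{two}

At infinite scattering length each pair obeys
\beq\label{BP}
\psi=\frac{C(\mathbf x,\mathbf y)}r+O(r),\qquad r\to0 .
\eeq
This condition contains no length and acts only on the hyperangles. With $\psi=R^{-7/2}u$ and $E=-k^2$, the Schr\"odinger equation becomes
\beq\label{sep}
(\cL_k+A)u=0,\qquad \cL_k=-\partial_t^2+k^2e^{2t}.
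\eeq
Here $A=-\nabla^2_{S^8}+49/4$ includes Eq.~\eqref{BP} for all six pairs, but no condition at triple collisions. Appendix~\ref{appA} defines it precisely. We consider solutions for which $\psi/R$ is square integrable, that is, $\int\|u(t)\|^2dt<\infty$. Section~\ref{four} shows that regularizing the point $R=0$ by a potential leads back to this choice.

For $k>0$, the operator $\cL_k$ on $L^2(dt)$ has the simple continuous spectrum $\sigma^2$, $\sigma>0$. Its normalized eigenfunctions are $e_\sigma(ke^t)$, where
\beq\label{KL}
e_\sigma(x)=\frac1\pi\sqrt{2\sigma\sinh\pi\sigma}\;K_{i\sigma}(x).
\eeq
The expansion in these functions is the Kontorovich--Lebedev transform \cite{DLMF}.

\section{Three-body sector}\label{three}

For three bosons obeying Eq.~\eqref{BP}, the operator $-\nabla^2_{S^5}+4$ has discrete eigenvalues. Exactly one of them, $-s_0^2$, is negative, and its eigenfunction $\Phi_0$ is positive and rotationally invariant. The others are $s_\nu^2$ with $s_\nu>1$ \cite{Efimov,WC}.

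Inside a cap we expand $\psi$ in these eigenfunctions and write its Efimov component as $\rho^{-5/2}y^{-1}f(\rho,y)\Phi_0$. Since the fourth atom is free there,
\beq\label{wedge}
\Big[-\partial_\rho^2-\frac{s_0^2+\frac14}{\rho^2}-\partial_y^2\Big]f=Ef,\qquad\alpha<\alpha_c .
\eeq
Near the triple collision,
\begin{align}
f&\simeq\rho^{1/2}\big[b_+(y)\rho^{is_0}+b_-(y)\rho^{-is_0}\big]\notag\\
&\simeq\alpha^{1/2}\big[a_+(t)\alpha^{is_0}+a_-(t)\alpha^{-is_0}\big].
\end{align}
The two sets of amplitudes are related by
\beq\label{ab}
a_\pm=y^{1/2\pm is_0}\,b_\pm,\qquad y=e^t,
\eeq
which is a unitary map from $L^2(dy)$ to $L^2(dt)$.

The three-body boundary condition is \cite{BH,WC}
\beq\label{bc}
b_+=z\,b_-,\quad\text{or}\quad a_+(t)=z\,e^{2is_0t}a_-(t).
\eeq
We parametrize it by
\beq
z=\gamma\,2^{-2is_0}\zeta,\quad
\zeta=\kappa_*^{2is_0}e^{-2\eta},\quad
\gamma=\frac{\Gamma(-is_0)}{\Gamma(is_0)} .
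\eeq
The rotation of $ze^{2is_0t}$ with $t$ is the three-body limit cycle. The trimer wave functions are $\rho^{1/2}K_{is_0}(\sqrt{-E_n}\,\rho)$, with
\beq
E_n=-\kappa_n^2e^{2i\eta/s_0},\qquad\kappa_n=\kappa_*e^{\pi n/s_0},\quad n\in\mathbb Z .
\eeq
The inelasticity $\eta\ge0$ describes three-body losses. As in Ref.~\cite{SM}, a small $\eta>0$ also serves as a regulator. It selects outgoing waves in the atom-trimer channels.

\section{Four-body sector}\label{four}

\emph{The hyperangular phase.} Consider $A\varphi=-\sigma^2\varphi$. In a cap the Efimov component $g(\alpha)$ of $\varphi$ satisfies
\beq\label{ode}
-g''-\frac{s_0^2+\frac14}{\sin^2\alpha}\,g=-\sigma^2g .
\eeq
Bose symmetry makes $g$ the same in all four caps, and rotational invariance makes it independent of the direction of $\mathbf y$. The behavior at all triple collisions is thus described by two numbers.

Appendix~\ref{appA} shows that for every real $\sigma^2$ there is a solution $\varphi_\sigma$ with
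\beq
g\simeq\alpha^{1/2}\big[\alpha^{-is_0}+S(\sigma)\,\alpha^{is_0}\big],\qquad\alpha\to0 .
\eeq
It is unique, except that at a discrete set of values of $\sigma^2$ one may be able to add solutions with $g=0$ in the caps. The coefficient $S$ is meromorphic in $\sigma^2$ and has modulus one for real $\sigma^2$. For $\sigma>0$ its phase increases strictly, and $\|\varphi_\sigma\|\le C/(1+\sigma)$. By construction, $S$ depends on neither $\kappa_*$ nor $\eta$.

For a distinguishable fourth atom without interactions, Eq.~\eqref{ode} holds up to $\alpha=\pi/2$, where $g$ vanishes. The solution is proportional to $(\sin\alpha)^{1/2+is_0}\cos\alpha\;{}_2F_1(\mu_+,\mu_-;\frac32;\cos^2\alpha)$, with $\mu_\pm=\frac34+\frac i2(s_0\pm\sigma)$. Its coefficient is
\beq\label{S0}
S_0(\sigma)=\gamma\,\frac{\Gamma(\mu_+)\Gamma(\mu_-)}{\Gamma(\frac32-\mu_+)\Gamma(\frac32-\mu_-)} ,
\eeq
which behaves as $\gamma(\sigma/2)^{2is_0}$ for large $\sigma$.

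We define a real, even and continuous function $\delta$ by
\beq\label{defdelta}
S(\sigma)=S_0(\sigma)\,e^{-2i\delta(\sigma)},\qquad\delta(\infty)=0 .
\eeq
The two problems agree inside the caps, and Appendix~\ref{appA} deduces from this that
\beq\label{decay}
|\delta(\sigma)|\le Ce^{-\pi|\sigma|/3}\le Ce^{-|\sigma|}.
\eeq

The adiabatic potentials are obtained by imposing Eq.~\eqref{bc} at fixed $R$ and $\eta=0$. They equal $-(\sigma^2+\frac14)/R^2$, with $S(\sigma)=zR^{2is_0}$. This equation has one increasing branch $R(\sigma)$, $\sigma\ge0$, for each trimer, with $\sigma\simeq\kappa_nR$ at large $R$. Comparing with the free branch that tends to the same trimer gives Eq.~\eqref{delta}.

\emph{Reduction to one variable.} Let $E=-k^2<0$, and let $u$ solve Eq.~\eqref{sep} with square-integrable amplitudes $a_\pm$. Its transform in the basis \eqref{KL} obeys $A\hat u(\sigma)=-\sigma^2\hat u(\sigma)$. Therefore $\hat u(\sigma)=\hat a_-(\sigma)\varphi_\sigma$ for almost every $\sigma$, and
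\beq\label{aSa}
a_+=S\big(\sqrt{\cL_k}\big)\,a_- .
\eeq
Conversely, since $\|\varphi_\sigma\|$ is bounded, every $a_-\in L^2(dt)$ yields exactly one solution. Equation~\eqref{aSa} thus contains the Schr\"odinger equation and all pair conditions.

The free problem can also be separated in $\rho$ and $y$. Its solutions are superpositions of $\rho^{1/2}K_{is_0}(\kappa\rho)\sin Qy$ with $\kappa^2=k^2+Q^2$. For each of these, $b_+=\gamma(\kappa/2)^{2is_0}b_-$. Comparison with Eq.~\eqref{aSa} for the free problem gives the operator identity
\beq\label{ident}
y^{-\frac12-is_0}S_0\big(\sqrt{\cL_k}\big)\,y^{\frac12-is_0}=\gamma\,2^{-2is_0}V_k ,
\eeq
where
\beq
V_k=(k^2+Q^2)^{is_0}
\eeq
and $Q^2=-\partial_y^2$ with a Dirichlet condition at $y=0$.

We now insert Eqs.~\eqref{ab}, \eqref{defdelta} and \eqref{ident} into Eq.~\eqref{aSa}. The result is $b_+=\gamma2^{-2is_0}V_kW_kb_-$, with the unitary operator
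\beq
W_k=y^{-\frac12+is_0}\,e^{-2i\delta(\sqrt{\cL_k})}\,y^{\frac12-is_0}.
\eeq
With $\omega(\sigma)=e^{-2i\delta(\sigma)}-1$, the kernel of $W_k-1$ is
\beq\label{kernel}
\frac{(y/y')^{is_0}}{\sqrt{yy'}}\int_0^\infty d\sigma\;\omega(\sigma)\,e_\sigma(ky)\,e_\sigma(ky').
\eeq
Only the three-body condition \eqref{bc} remains. \emph{The four-boson problem is therefore equivalent to}
\beq\label{main}
(k^2+Q^2)^{is_0}\,W_k\,b=\kappa_*^{2is_0}e^{-2\eta}\,b ,
\eeq
\emph{where $b=b_-$ is a function of one variable.} For $\delta=0$ this is Efimov's quantization rule for a trimer and a spectator.

A source $j(y)$ that creates three coinciding atoms and a fourth at distance $y$ changes Eq.~\eqref{bc} into $b_+-zb_-=\gamma2^{-2is_0}j$. The response $b_-=G(E)j$ defines the atom-trimer Green function. It is
\beq\label{G}
G(E)=(V_kW_k-\zeta)^{-1}.
\eeq
The inverse exists for every $E<0$ and $\eta>0$, because $V_kW_k$ is unitary and $|\zeta|<1$. No channel and no non-adiabatic coupling has been dropped, yet Eq.~\eqref{G} involves only one adiabatic curve.

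\emph{Tetramers.} The tetramers are the poles of $G$ at complex energy. Let $0<\eta<s_0/2$. Appendix~\ref{appB} proves that $G$ continues meromorphically to the sector $|\arg(-E)|<1$, cut along the half-lines $E_n+[0,\infty)$. It also proves that the poles accumulate neither on the cuts nor at the thresholds $E_n$.

A dilation of $y$ shows that the set of pairs $(k,\zeta)$ at which $V_kW_k-\zeta$ is not invertible is invariant under
\beq\label{dil}
(k,\zeta)\to(\tau k,\tau^{2is_0}\zeta),\qquad\tau>0 .
\eeq
The choice $\tau=e^{\pi/s_0}$ leaves $\zeta$ fixed, so the poles form geometric series. One period of a closed subsector is compact and contains finitely many poles. \emph{Hence, in every closed subsector the poles are}
\beq\label{poles}
E=c_jE_n,\qquad n\in\mathbb Z,\quad j=1,\dots,J,\quad J<\infty .
\eeq

By Eq.~\eqref{dil} the numbers $c_j$ do not depend on $\kappa_*$. Moreover, by the Fredholm property established in Appendix~\ref{appB}, the singular set is locally the zero set of an analytic function of $(k,\zeta)$. Its invariance therefore extends to complex $\tau$ near one. Taking $\tau=e^{i\epsilon}$ replaces $\eta$ by $\eta+s_0\epsilon$ and rotates $E$ and $E_n$ by the same angle. So $c_j$ is also independent of $\eta$, as long as the pole stays in the cut sector.

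In other words, switching on $\eta$ is a complex scaling \cite{AC} of the lossless theory. The resonance parameters of that theory are
\beq
B_4/B_3={\rm Re}\,c_j,\qquad\Gamma/(2B_3)={\rm Im}\,c_j .
\eeq
Both are determined by $\delta$ alone. This answers the question of Ref.~\cite{SM} about the widths within the zero-range theory, in agreement with the numerical evidence \cite{Deltuva,Lin}. The finiteness of $J$ shows that the infinite sequences seen during the flow in Ref.~\cite{AB} do not survive in the physical spectrum. Earlier finiteness results \cite{AG} concern true bound states, whereas the states \eqref{poles} can decay into infinitely many channels.

\emph{Four-body forces.} Now add a real four-body potential $v(R)$ that is bounded and vanishes at infinity, such as the Gaussian of Ref.~\cite{Frederico}. It changes $\cL_k$ into $\cL^v_k=\cL_k+e^{2t}v(e^t)$ and leaves $A$ unchanged. The derivation of Eq.~\eqref{aSa} goes through with the spectral decomposition of $\cL_k^v$, where $S$ is now also needed at $\sigma^2<0$. Solutions with $g=0$ in the caps do not contribute to $a_\pm$. Thus $G_v=(U_v-\zeta)^{-1}$, with the unitary operator
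\beq
U_v=\gamma^{-1}2^{2is_0}\,y^{-\frac12-is_0}S\big(\sqrt{\cL_k^v}\big)\,y^{\frac12-is_0}.
\eeq

Take any sequence of such potentials that tends to zero uniformly on each region $R\ge\epsilon>0$. The behavior near $R=0$ is unrestricted, so the strength may diverge or be fine-tuned. Then $\cL^v_k\xi\to\cL_k\xi$ for all $\xi\in C_c^\infty(\mathbb R)$. These functions form a common core, because each operator has a potential that is bounded below.

Convergence on a common core implies strong convergence of every bounded continuous function of the operators (Theorems VIII.25 and VIII.20 of Ref.~\cite{RS}). Hence $U_v\to V_kW_k$ strongly. Since $\|G_v\|\le(1-|\zeta|)^{-1}$, the resolvent identity gives
\beq
G_v(E)\,j\to G(E)\,j
\eeq
for all $j$, all $E<0$ and arbitrarily small $\eta>0$. \emph{No tuning of such a force leaves a four-body parameter in $G$.}

\emph{The limit cycle at threshold.} Finally we set $E=0$ and $\eta=0$. This is the unitarity point studied in Ref.~\cite{SM}, where the limit cycle continues indefinitely and all atom-trimer channels are open. The incoming ($-$) and outgoing ($+$) solutions of Eq.~\eqref{wedge} are
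\beq
f_n^\pm=(\kappa_n\rho)^{1/2}K_{is_0}(\kappa_n\rho)\,e^{\pm i\kappa_ny}.
\eeq
They carry equal flux, since they are dilations of each other.

Since $\cL_0=-\partial_t^2$, we use the Fourier transform $\hat u(\sigma)=\int dt\,e^{-i\sigma t}u$. As before, $\hat u=a(\sigma)\varphi_\sigma$, where $a=\hat a_-$. The condition \eqref{bc} becomes a difference equation of first order,
\beq\label{diff}
S(\sigma)\,a(\sigma)=z\,a(\sigma-2s_0).
\eeq

The amplitude $\hat a_-$ of $f_n^\pm$ is $N\kappa_n^{i\sigma}M^\pm(\sigma)$, where $N=2^{is_0-1}\Gamma(is_0)$ and
\beq
M^\pm(\sigma)=\Gamma(\nu)\,e^{\pm i\pi\nu/2},\qquad\nu=\tfrac12-i(\sigma+s_0).
\eeq
Both $M^\pm$ are bounded, and $M^\pm=O(e^{-\pi|\sigma|})$ as $\sigma\to\mp\infty$. The combination
\beq
M=\frac{M^+-M^-}{2i}=\sqrt\pi\,2^{\nu-1}\frac{\Gamma(\frac{1+\nu}2)}{\Gamma(1-\frac\nu2)}
\eeq
has constant modulus. By Eq.~\eqref{S0} it satisfies
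\beq\label{tele}
S_0(\sigma)M(\sigma)=\gamma\,2^{-2is_0}M(\sigma-2s_0).
\eeq

Writing $a=N\kappa_m^{i\sigma}M(\sigma)P(\sigma)$ reduces Eq.~\eqref{diff} to $P(\sigma)=e^{2i\delta(\sigma)}P(\sigma-2s_0)$. A solution is
\beq\label{P}
P(\sigma)=\exp\Big[2i\sum_{l\ge0}\delta(\sigma-2ls_0)\Big].
\eeq
The corresponding $u$ is square integrable, by the bound on $\|\varphi_\sigma\|$. Any other solution differs by a factor of period $2s_0$. Expanding that factor in a Fourier series shows that the solutions labeled by $m\in\mathbb Z$ are complete.

By Eq.~\eqref{decay}, $P\to1$ as $\sigma\to-\infty$. As $\sigma\to+\infty$, $P$ approaches the periodic function
\beq\label{Sigma}
\Sigma(\sigma)=\prod_{l\in\mathbb Z}e^{2i\delta(\sigma+2ls_0)}\equiv\sum_n\cS_{nm}\,e^{i\pi(n-m)\sigma/s_0}.
\eeq
Both errors are $O(e^{-|\sigma|})$.

To identify the Fourier coefficients $\cS_{nm}$, compare the solution with
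\beq
f^{\rm as}=\frac1{2i}\Big[\sum_n\cS_{nm}f_n^+-f_m^-\Big].
\eeq
The series converges in $L^2(dt)$ at each $\alpha>0$. The difference of the amplitudes $\hat a_-$ of $f$ and $f^{\rm as}$ is
\beq
d(\sigma)=\frac{N\kappa_m^{i\sigma}}{2i}\big[(P-\Sigma)M^+-(P-1)M^-\big],
\eeq
which is $O(e^{-|\sigma|})$ in both directions.

Both $f$ and $f^{\rm as}$ obey Eqs.~\eqref{wedge} and \eqref{bc}. In the cap, the Fourier transform of their difference is therefore $d(\sigma)h_-+z\,d(\sigma-2s_0)h_+$, where $h_\pm\simeq\alpha^{1/2\pm is_0}$ solve Eq.~\eqref{ode}. Equation~\eqref{mehler} gives $|h_\pm|\le C\alpha^{1/2}e^{|\sigma|\alpha}$, and $\alpha<\pi/6<1$. Consequently
\beq
|f-f^{\rm as}|\le C(\rho/R)^{1/2}.
\eeq
The overlap of this remainder with any trimer vanishes as $y\to\infty$. So $\cS_{nm}$ is the amplitude for an atom incident on trimer $m$ to leave trimer $n$ behind.

Expanding the exponent in Eq.~\eqref{Sigma} in a Fourier series, we arrive at \emph{the exact threshold $S$ matrix}
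\begin{gather}
\cS=e^{2i\Delta},\notag\\
\Delta_{nm}=\int_0^\infty d\sigma\,\ln\frac{R_0(\sigma)}{R(\sigma)}\,\cos\frac{\pi(n-m)\sigma}{s_0}.\label{Smatrix}
\end{gather}
It is unitary and symmetric, and it depends only on $n-m$. One period of the limit cycle shifts both channel labels by one.

The diagonal element is the signed area between the two curves in the $(\ln R,\sigma)$ plane. Integrating in the other order gives
\beq\label{WKB}
\Delta_{nn}=\int_0^\infty\frac{dR}R\,\big[\sigma(R)-\sigma_0(R)\big].
\eeq
Here $\sigma(R)$ and $\sigma_0(R)$ are the inverses of $R(\sigma)$ and $R_0(\sigma)$, set to zero inside the turning points. The quantity $\sigma(R)/R$ is the zero-energy momentum in the adiabatic potential, with the Langer correction. \emph{The single-channel WKB phase is thus exactly the diagonal of the multichannel phase matrix}, although the problem has no semiclassical parameter.

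The estimate behind Eq.~\eqref{decay} holds in every horizontal strip, so $\Sigma$ is meromorphic. The factors $S_0$ in Eq.~\eqref{Sigma} telescope by Eq.~\eqref{tele}. Poles of $\Sigma$ can therefore occur only at zeros $\sigma_j$ of $S$, modulo $2s_0$. Shifting the contour shows that each simple pole in the upper half-plane contributes to $\cS_{nm}$ a term proportional to $e^{i\pi|n-m|\sigma_j/s_0}$. If one of them dominates, the probabilities of decay into successive deep trimers have a constant ratio. Deltuva found this behavior numerically, with ratio $43.7$ \cite{Deltuva}.

\section{Conclusions}\label{concl}

In the $0^+$ sector at unitarity, the four-boson limit cycle is governed by one function of one variable. This function follows from a single adiabatic potential, and it fixes the atom-trimer Green function, the tetramer energies and widths, and the full threshold $S$ matrix. The picture of Ref.~\cite{SM}, in which the three-body cycle drives the four-body sector, thereby becomes exact: the driving term is the shift by $2s_0$ in Eq.~\eqref{diff}.

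Several questions remain. Numerical values require $\delta$, which is the solution of a hyperangular eigenvalue problem. Inserting it into Eqs.~\eqref{main} and \eqref{Smatrix} would allow a direct comparison with Ref.~\cite{Deltuva}. We have shown that $J$ is finite, but the existence of the two tetramers still rests on the published numerical and experimental work. The four-body forces treated here depend only on $R$. At finite scattering length the pair condition also breaks scale invariance, and the recurrence no longer closes on a single function.

\appendix

\section{The hyperangular problem}\label{appA}

We define $A$ by a weighted quadratic form, following the idea of Ref.~\cite{AHS}, and then use the $R$-matrix method \cite{WEis}.

\emph{Definition of $A$.} Choose a positive symmetric weight $F$ on $S^8$ as follows. For $\alpha_l<0.55$ let $F=\Phi_0/(\sin^{5/2}\alpha\cos\alpha)$. Where all $\alpha_l>0.6$ let $F=\prod_{i<j}w(r_{ij}/R)$. Here $w$ is smooth and positive, equals $1/r$ for $r<\epsilon$, and is constant for $r>2\epsilon$. In between, interpolate with a smooth function of $\alpha_l$. These larger caps are still disjoint. Take $\epsilon$ so small that, outside the inner caps, two pairs with a common atom are never both within $2\epsilon$.

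The weight obeys Eq.~\eqref{BP}. The function $\mathcal V=(AF)/F$, computed away from collisions, equals $-(s_0^2+\frac14)/\sin^2\alpha$ in the caps. It is bounded elsewhere, because $1/r_{12}$ and $1/(r_{12}r_{34})$ are harmonic, and because an $\alpha$ derivative of either expression for $F$ is $O(F)$. For $\varphi$ vanishing near the triple collisions, set
\beq
q[\varphi]=\int_{S^8}\big(F^2|\nabla(\varphi/F)|^2+\mathcal V|\varphi|^2\big).
\eeq
The natural boundary condition $\partial_r(\varphi/F)=0$ is Eq.~\eqref{BP}. By $A\varphi=\lambda\varphi$ we mean the weak equation for $q$, with $\varphi\in L^2$.

In the caps $\alpha<\alpha_c$, the form is a sum over three-body channels of
\beq
\int d\alpha\,\Big\{|g_\nu'|^2+\Big[\frac{s_\nu^2-\frac14}{\sin^2\alpha}+\frac{l_\nu(l_\nu+1)}{\cos^2\alpha}\Big]|g_\nu|^2\Big\},
\eeq
where $l_\nu$ is the angular momentum of the channel. We normalize the channel functions over all four caps. For $s_\nu>1$, square integrability selects the regular solution.

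\emph{The $R$ matrix.} Remove the Efimov component on $\alpha<\alpha_c$, and call the remaining function $\varphi_{\rm out}$ and the remaining form $q_{\rm out}$. This form is closed and bounded below, and its domain is compactly embedded in $L^2$. In the caps this holds because the remaining potentials are positive and tend to infinity with $\nu$.

Outside the caps, use polar coordinates $(r,\hat{\mathbf r})$ near each pair collision. The weight $F^2$ cancels the Jacobian $r^2$. The form then dominates the ordinary $H^1$ norm of $\varphi/F$ on a compact manifold with corners, up to a multiple of the $L^2$ norm, and Rellich's theorem applies.

Let $\chi_j$ be the eigenfunctions of $q_{\rm out}$, with eigenvalues $\lambda_j\to\infty$. Let $\ell_j$ be the value at $\alpha_c$ of the Efimov component of $\chi_j$. This boundary value is a bounded functional in the form norm. The weak equation is equivalent to Eq.~\eqref{ode}, continuity of $g$ at $\alpha_c$, and
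\beq
(\lambda_j+\sigma^2)\langle\chi_j,\varphi_{\rm out}\rangle=-\bar\ell_j\,g'(\alpha_c)\quad\text{for all }j .
\eeq
Hence
\beq
g(\alpha_c)=-\cR\,g'(\alpha_c),\qquad\cR=\sum_j\frac{|\ell_j|^2}{\lambda_j+\sigma^2},
\eeq
where a pole of $\cR$ means $g'(\alpha_c)=0$. This fixes the solution up to normalization and up to eigenfunctions of $q_{\rm out}$ with zero boundary value.

With $g=h_-+Sh_+$, and all functions evaluated at $\alpha_c$,
\beq\label{SR}
S=-\frac{h_-+\cR h_-'}D,\qquad D=h_++\cR h_+' .
\eeq
The $h_\pm$ are entire in $\sigma^2$, so $S$ is meromorphic. For real $\sigma^2$ we have $h_-=\bar h_+$, and $h_-h_+'-h_-'h_+=2is_0$. It follows that $D\ne0$ and $|S|=1$.

Write $S=e^{2i\theta}$. For real solutions normalized as $g\simeq\alpha^{1/2}\cos(s_0\ln\alpha+\theta)$, Green's identity gives $(\sigma^2-\tilde\sigma^2)\langle\tilde\varphi,\varphi\rangle=s_0\sin(\theta-\tilde\theta)$. In the normalization of $\varphi_\sigma$ this yields
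\beq\label{mono}
\frac{d\theta}{d\sigma}=\frac{\sigma\|\varphi_\sigma\|^2}{2s_0}>0,\qquad\sigma>0 .
\eeq

\emph{Large $\sigma$.} The solutions $h_\pm$ are Legendre functions. The Mehler--Dirichlet formula (Eq.~14.12.1 of Ref.~\cite{DLMF}) gives
\beq\label{mehler}
h_\pm=C_\pm(\sin\alpha)^{\frac12\mp is_0}\int_0^\alpha\frac{\cosh\sigma\beta\;d\beta}{(\cos\beta-\cos\alpha)^{\frac12\mp is_0}},
\eeq
with $C_\pm$ independent of $\sigma$. Let ${\rm Re}\,\sigma\to\infty$ with ${\rm Im}\,\sigma$ bounded. By Watson's lemma, $|h_+(\alpha_c)|$ is of exact order $|\sigma|^{-1/2}e^{\alpha_c{\rm Re}\,\sigma}$, and $h_+'/h_+\simeq\sigma$.

The arguments of all terms of $\cR$ tend to zero uniformly, so $|D|\ge c|h_+|(1+|\sigma\cR|)$. The free problem has quantities $\cR_0$ and $D_0$ with the same properties. Equation~\eqref{SR} then gives
\beq
|S-S_0|=\frac{2s_0|\cR-\cR_0|}{|DD_0|}\le\frac C{|\sigma||h_+|^2}\le C'e^{-2\alpha_c{\rm Re}\,\sigma}.
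\eeq
This proves Eq.~\eqref{decay}.

For real $\sigma$, the function $g$ differs from the free solution by $(S-S_0)h_+$, which is exponentially small in the cap. The norm of $\varphi_{\rm out}$ is exponentially small too, since $g'(\alpha_c)=-2is_0/D$. The free solution has norm $O(1/\sigma)$ by Eqs.~\eqref{S0} and \eqref{mono}. Hence $\|\varphi_\sigma\|\le C/(1+\sigma)$.

\section{Continuation of the Green function}\label{appB}

Let $k$ vary in a compact subset of $|\arg k|<\frac12$ that contains $k=1$. Choose $\vartheta$ with $|\arg k|<\vartheta<\frac12$ on this set.

\emph{The operator $W_k$.} In the representation $K_{i\sigma}(x)=\frac12\int e^{-x\cosh s+i\sigma s}ds$, shift the contour by $i(\frac\pi2-\vartheta)$. This gives
\beq
|K_{i\sigma}(x)|\le e^{-(\frac\pi2-\vartheta)\sigma}K_0\big(|x|\sin(\vartheta-|\arg x|)\big).
\eeq
For $y\ge1$ and some $c>0$ we therefore have
\beq
|e_\sigma(ky)|\le C(1+\sigma)^{1/2}e^{\vartheta\sigma-2cy}.
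\eeq
For $y\le1$, the power series of $K_{i\sigma}$ gives
\beq
e_\sigma(ky)=\frac{e^{i\phi}(ky)^{i\sigma}+e^{-i\phi}(ky)^{-i\sigma}}{\sqrt{2\pi}}+O(y^2e^{\vartheta\sigma}),
\eeq
where $e^{i\phi}=2^{-i\sigma}\Gamma(-i\sigma)/|\Gamma(i\sigma)|$.

Recall that $|\omega|\le Ce^{-\sigma}$ and $2\vartheta<1$. Regard $e^{cy}e_\sigma(ky)|\omega(\sigma)|^{1/2}$ as a kernel from $L^2(d\sigma)$ to $L^2(dt)$. It consists of the plane-wave terms on $t<0$, which are bounded by Plancherel's theorem, and a Hilbert--Schmidt remainder. By Eq.~\eqref{kernel}, the operator
\beq
Y_k=e^{cy}(W_k-1)\,e^{cy}
\eeq
is thus bounded and analytic in $k$. Up to a compact operator, its kernel on $L^2(dt)$ is supported in $t,t'<0$ and equals
\beq
\int_{-\infty}^\infty\frac{d\sigma}{2\pi}\,\omega(\sigma)\big[e^{i\sigma(t-t')}+e^{2i\phi}k^{2i\sigma}e^{i\sigma(t+t')}\big].
\eeq
The first term does not depend on $k$. The second is a Hankel operator whose symbol is continuous and vanishes at infinity. It is compact, because the symbol is a uniform limit of functions with Fourier transform in $C_c^\infty$, and these give Hilbert--Schmidt operators. Hence $Y_k-Y_1$ is compact.

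\emph{Away from the cuts.} For $E=-k^2$ off the half-lines $E_n+[0,\infty)$, the function $\Theta_k=V_k/(V_k-\zeta)$ of $Q$ is bounded. We have
\beq
V_kW_k-\zeta=V_k\big[1+(W_k-1)\Theta_k\big](V_k-\zeta)V_k^{-1}.
\eeq
For bounded operators, $1+B_1B_2$ is invertible, or Fredholm, exactly when $1+B_2B_1$ is. It is therefore enough to study
\beq
X_k=1+Y_k\,e^{-cy}\,\Theta_k\,e^{-cy}.
\eeq

The operator $X_1$ is invertible, because $V_1W_1$ is unitary and $|\zeta|<1$. The difference $\Theta_k-\Theta_1$ is a bounded function of $Q$ that vanishes at infinity, so its product with $e^{-cy}$ is compact. Hence $X_k-X_1$ is compact. Thus $V_kW_k-\zeta$ is an analytic family of Fredholm operators on the cut sector. That domain is connected, and the family is invertible at $k=1$. The analytic Fredholm theorem (Theorem VI.14 of Ref.~\cite{RS}) shows that $G$ is meromorphic there.

\emph{At the cuts and thresholds.} Near a point of the $n$th cut, including its end point, put $p^2=E_n-E$. The cut sector corresponds to ${\rm Re}\,p>0$. Only one pole of $\Theta_k$, as a function of $Q^2$, approaches the positive axis, so
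\beq
\Theta_k=\frac{iE_n}{s_0}\,\frac1{Q^2+p^2}+\Theta_k^{\rm reg}.
\eeq
Here $\Theta_k^{\rm reg}$ is analytic in $k$, and $\Theta_k^{\rm reg}-\Theta_1$ is again bounded and vanishes as $Q\to\infty$. The operator $e^{-cy}(Q^2+p^2)^{-1}e^{-cy}$ has the kernel
\beq
e^{-c(y+y')}\,\frac{e^{-p|y-y'|}-e^{-p(y+y')}}{2p}.
\eeq
It is Hilbert--Schmidt and analytic for ${\rm Re}\,p>-c$, including $p=0$.

Consequently $X_k$ extends analytically in $p$ across the cut and around the threshold, and it remains a compact perturbation of $X_1$. By the same theorem its singular points are isolated there as well. The poles of $G$ therefore accumulate neither at a cut nor at a threshold.

\begin{thebibliography}{99}
\bibitem{Efimov} V. Efimov, Phys. Lett. B \textbf{33}, 563 (1970); Sov. J. Nucl. Phys. \textbf{12}, 589 (1971).
\bibitem{BH} E. Braaten and H.-W. Hammer, Phys. Rep. \textbf{428}, 259 (2006).
\bibitem{Bedaque} P. F. Bedaque, H.-W. Hammer, and U. van Kolck, Phys. Rev. Lett. \textbf{82}, 463 (1999).
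\bibitem{Platter} L. Platter, H.-W. Hammer, and U.-G. Mei{\ss}ner, Phys. Rev. A \textbf{70}, 052101 (2004); H.-W. Hammer and L. Platter, Eur. Phys. J. A \textbf{32}, 113 (2007).
\bibitem{Stecher} J. von Stecher, J. P. D'Incao, and C. H. Greene, Nat. Phys. \textbf{5}, 417 (2009).
\bibitem{Ferlaino} F. Ferlaino \emph{et al.}, Phys. Rev. Lett. \textbf{102}, 140401 (2009).
\bibitem{Deltuva} A. Deltuva, Phys. Rev. A \textbf{82}, 040701(R) (2010).
\bibitem{Lin} X. Lin, arXiv:2304.06172.
\bibitem{Wu} F. Wu, X. Lin, U. van Kolck, and S. K\"onig, arXiv:2606.00854.
\bibitem{Hadizadeh} M. R. Hadizadeh, M. T. Yamashita, L. Tomio, A. Delfino, and T. Frederico, Phys. Rev. Lett. \textbf{107}, 135304 (2011).
\bibitem{Frederico} T. Frederico and M. Gattobigio, arXiv:2303.14952.
\bibitem{Bazak} B. Bazak \emph{et al.}, Phys. Rev. Lett. \textbf{122}, 143001 (2019).
\bibitem{SM} R. Schmidt and S. Moroz, Phys. Rev. A \textbf{81}, 052709 (2010), arXiv:0910.4586.
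\bibitem{AB} B. Jaramillo \'Avila and M. C. Birse, Phys. Rev. A \textbf{88}, 043613 (2013).
\bibitem{HU} Y. Horinouchi and M. Ueda, arXiv:1603.05328.
\bibitem{MOG} J. H. Macek, S. Yu. Ovchinnikov, and G. Gasaneo, Phys. Rev. A \textbf{73}, 032704 (2006).
\bibitem{MGE} C. Mora, A. O. Gogolin, and R. Egger, C. R. Physique \textbf{12}, 27 (2011).
\bibitem{DO} Yu. N. Demkov and V. I. Osherov, Sov. Phys. JETP \textbf{26}, 916 (1968).
\bibitem{CMP} Y. Castin, C. Mora, and L. Pricoupenko, Phys. Rev. Lett. \textbf{105}, 223201 (2010).
\bibitem{WE} Y. Wang and B. D. Esry, Phys. Rev. Lett. \textbf{102}, 133201 (2009).
\bibitem{WC} F. Werner and Y. Castin, Phys. Rev. Lett. \textbf{97}, 150401 (2006); Phys. Rev. A \textbf{86}, 053633 (2012).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Secs. 10.43(v) and 14.12.
\bibitem{AC} J. Aguilar and J. M. Combes, Commun. Math. Phys. \textbf{22}, 269 (1971).
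\bibitem{AG} R. D. Amado and F. C. Greenwood, Phys. Rev. D \textbf{7}, 2517 (1973); D. K. Gridnev, arXiv:1210.5147.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vol. I (Academic Press, New York, 1980).
\bibitem{AHS} S. Albeverio, R. H{\o}egh-Krohn, and L. Streit, J. Math. Phys. \textbf{18}, 907 (1977).
\bibitem{WEis} E. P. Wigner and L. Eisenbud, Phys. Rev. \textbf{72}, 29 (1947).
\end{thebibliography}

\end{document}
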